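\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\Fun}{\mathcal F}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\title[Parabolic Induction via Unipotent Integration]{Parabolic Induction of
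pro-$p$ Iwahori--Hecke Modules via Unipotent Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20G25}

\begin{document}
\begin{abstract}
Let $P=MU$ be a parabolic subgroup of a reductive $p$-adic group $G$, compatible
with a pro-$p$ Iwahori subgroup. Heyer constructed morphisms from the Hecke
algebra of $P$ to those of $M$ and $G$, and proved that they realize the
parabolic induction of Ollivier--Vign\'eras. We give a short proof of his
results, for all groups and coefficient rings that he considers.

Integration over $U$ identifies the integral Hecke algebra of $G$ with an
explicit lattice of functions on $U\backslash G$. The existence, injectivity,
uniqueness, and maximality statements can be read off from this description.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $G$ be the group of rational points of a connected reductive group over a
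non-archimedean local field with finite residue field of characteristic $p$.
Choose a pro-$p$ Iwahori subgroup $I$, a compatible parabolic subgroup $P=MU$,
and a commutative unital ring $R$. Write $\Hecke_R(G)$, $\Hecke_R(P)$, and
$\Hecke_R(M)$ for the Hecke algebras relative to $I$, $I\cap P$, and $I\cap M$.
The positive elements of $M$ span a subalgebra $\Hecke_R(M^+)$ of $\Hecke_R(M)$,
which has a natural embedding $\xi^+$ into $\Hecke_R(G)$ \cite[II.5]{Vig98}.
Parabolic induction of right Hecke modules \cite{Vig15,OV18} is the functor
\begin{equation}\label{eq:OV}
\m\longmapsto \m\otimes_{\Hecke_R(M^+)}\Hecke_R(G).
\end{equation}

Heyer \cite{Hey21} showed that $\Hecke_R(P)$ can take the place of
$\Hecke_R(M^+)$ in this formula. The projection $P\to M$ induces a morphism
$\Theta^P_M\colon\Hecke_R(P)\to\Hecke_R(M)$, and the difficulty is to map
$\Hecke_R(P)$ to $\Hecke_R(G)$ without inverting $p$. His proof, the only one we
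know of, has three parts.
\begin{enumerate}[label=(\arabic*)]
\item The image of $\Theta^P_M$ is computed from a double coset formula and an
inequality of indices. The inequality requires a long analysis of conjugation in
root group coordinates \cite[\S\S3.1--3.3]{Hey21}.
\item These indices are compared with the length functions of $M$ and $G$
\cite[\S3.4]{Hey21}.
\item The map $\xi^+$ is extended after inverting $p$. Its denominators are then
controlled by Vign\'eras' fundamental lemma, which is deduced from the theory of
alcove walk bases \cite[Lemma~4.6, Proposition~4.7]{Hey21}.
\end{enumerate}
The same indices govern the image in (1) and the denominators in (3). We show
that both are instances of one elementary fact about volumes in $U$. This makes
the three parts above unnecessary.

\subsection{Main results}
We prove the two main theorems of \cite{Hey21}, which are Proposition~4.7 and
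Theorem~4.9 there.

\begin{thmintro}[Theorem~\ref{thm:Xi}]
For $p$-torsionfree $R$, there is a unique morphism of $R$-algebras
$\wt\xi^+\colon\Image(\Theta^P_M)\to\Hecke_R(G)$ extending $\xi^+$. It is
injective, and $\Image(\Theta^P_M)$ contains every subalgebra of $\Hecke_R(M)$ to
which $\xi^+$ extends as an algebra morphism.
\end{thmintro}

For any $R$, let $\Xi^P_G\colon\Hecke_R(P)\to\Hecke_R(G)$ be the base change of
$\wt\xi^+\circ\Theta^P_M$ from $\Z$ to $R$.

\begin{thmintro}[Theorem~\ref{thm:induction}]
For every $R$, the functor $\m\mapsto\m\otimes_{\Hecke_R(P)}\Hecke_R(G)$ defined
by $\Theta^P_M$ and $\Xi^P_G$ is canonically isomorphic to \eqref{eq:OV}.
\end{thmintro}

The proof takes place in the $\Hecke_R(M)$-$\Hecke_R(G)$-bimodule of functions on
$(I\cap M)U\backslash G/I$. Let $e$ be the characteristic function of $UI$. Then
$h\mapsto eh$ is integration over $U$. For $p$-torsionfree $R$ we show that this
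map is injective and compute its image (Proposition~\ref{prop:lattice}). It
follows that
\[
\Image(\Theta^P_M)=\{t\in\Hecke_R(M)\mid te\in e\Hecke_R(G)\},
\]
and $\wt\xi^+$ is defined by the equation $te=e\,\wt\xi^+(t)$.

The use of such a bimodule is not new. For split $G$, a Borel subgroup, Iwahori
level, and complex coefficients, it is free of rank one over the Hecke algebra of
$G$ by Chriss--Khuri-Makdisi \cite{CKM98}. Haines--Kottwitz--Prasad
\cite[\S\S1.6--1.7]{HKP10}, following Bernstein, prove this by triangularity and
use it to embed the Hecke algebra of the torus. We borrow their strategy, and
Lemma~\ref{lem:triangular} adapts their argument. The analogous double cosets for
general $P$ appear in \cite{GHKR10}. Over $\Z$ the generator $e$ spans only a
proper submodule in general, and what we add is the exact determination of this
submodule. The key is Lemma~\ref{lem:volume}, which refines
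\cite[Proposition~3.4]{Hey21}. Its proof is related to Herzig's argument for the
support of the mod $p$ Satake transform \cite{Her11}. The short deduction of the
second theorem from the first is Heyer's.

\subsection{Structure of the paper}
Section~\ref{sec:notations} states the standard structure theory that we use.
Section~\ref{sec:cosets} contains three lemmas on double cosets, and
section~\ref{sec:parabolic} derives the two theorems from them. No result of
\cite{Hey21} is assumed. Section~\ref{sec:transitivity} is not needed for the main
results; it recovers Heyer's application to the transitivity of parabolic
induction.

\section{Notations and preliminaries}\label{sec:notations}
We identify algebraic groups over the local field with their groups of rational
points. Let $T\subseteq G$ be a maximal split torus with normalizer $N$. The group
$I$ is the pro-$p$ Iwahori subgroup of a chamber in the apartment of $T$, and
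$P=MU$ is a standard parabolic subgroup with $T\subseteq M$. The opposite
parabolic is $\ol P=M\ol U$, so that $U\cap\ol P=P\cap\ol U=\{1\}$. For a subgroup
$X\subseteq G$ and $w\in N$ we put
\[
I_X\coloneqq I\cap X,\qquad I^w\coloneqq wIw^{-1},\qquad
I^w_X\coloneqq I^w\cap X.
\]
Then $I_M$ is a pro-$p$ Iwahori subgroup of $M$ \cite[Lemma~4.1.1]{HR10}.

\subsection{Root groups}
Choosing a special vertex identifies the apartment with a real vector space $V$.
The walls are the hyperplanes $\alpha=k$, where $k\in\Z$ and $\alpha$ runs through
a reduced root system $\Sigma\subseteq V^*$. The elements of $\Sigma$ are positive
multiples of the reduced relative roots. Each $\alpha\in\Sigma$ has a root group
$U_\alpha$, with a strictly decreasing filtration $(U_{(\alpha,k)})_{k\in\Z}$ by
compact open subgroups. Let $\Psi$ be the set of $\alpha\in\Sigma$ with
$U_\alpha\subseteq U$, and fix a point $x$ of the open chamber defining $I$.

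We use the following facts; see \cite[21.9]{Bor91} for (R), and
\cite[(6.4.9)]{BT72}, \cite[3.1.1]{Tit79}, \cite[Corollary~3.20]{Vig16} for (I).
\begin{enumerate}
\item[(R)] Multiplication $\prod_{\alpha\in\Psi}U_\alpha\to U$ is a homeomorphism,
in any order. For $y\in V$, the product of the $U_\alpha$ over those
$\alpha\in\Psi$ with $\alpha(y)\le0$ is a closed subgroup, and so is the product
over those with $\alpha(y)>0$.
\item[(I)] For $w\in N$ one has
$I^w=I^w_UI^w_MI^w_{\ol U}=I^w_{\ol U}I^w_MI^w_U$. Moreover,
\[
I^w_U=\prod_{\alpha\in\Psi}U_{(\alpha,k_\alpha(w))},\qquad
I^w_{\ol U}=\prod_{\alpha\in-\Psi}U_{(\alpha,k_\alpha(w))}
\]
in any order, where $k_\alpha(w)\coloneqq\lceil-\alpha(wx)\rceil$.
\end{enumerate}

\subsection{The pro-\texorpdfstring{$p$}{p} Iwahori--Weyl group}
Put $W(1)\coloneqq N/I_N$ and $W_M(1)\coloneqq(N\cap M)/I_N$. We use the same
letter for an element of $W(1)$ and for a representative in $N$. The Bruhat
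decompositions read \cite[Proposition~3.35]{Vig16}
\begin{equation}\label{eq:Bruhat}
G=\bigsqcup_{w\in W(1)}IwI,\qquad M=\bigsqcup_{w\in W_M(1)}I_MwI_M.
\end{equation}
Let $\ell\colon W(1)\to\Z_{\ge0}$ be the length function. We write $w\preceq v$ if
$w=v$ or $\ell(w)<\ell(v)$.

From the braid and quadratic relations \cite[Theorem~2.2]{Vig16} we need only the
supports. They say that $IvIwI=IvwI$ when $\ell(vw)=\ell(v)+\ell(w)$, and that
$IsIsI\subseteq Is^2I\cup\bigcup_{\ell(t)=0}IstI$ when $s$ lifts a simple affine
reflection. Hence $IvIsI\subseteq IvsI\cup\bigcup_{\ell(t)=0}IvtI$ for all $v$.
Induction on $\ell(v)$ gives the familiar inclusion
\begin{equation}\label{eq:BN}
InIvI\subseteq\bigcup_{w\preceq v}InwI,\qquad\text{for $n,v\in W(1)$.}
\end{equation}

\subsection{Positive elements}
The positive monoid is $M^+\coloneqq\{m\in M\mid mI_Um^{-1}\subseteq I_U\}$. It
contains $I_M$. One also has
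\begin{equation}\label{eq:positive}
m^{-1}I_{\ol U}m\subseteq I_{\ol U},\qquad\text{for $m\in M^+$,}
\end{equation}
a condition that is often made part of the definition. To see this, we may assume
$m\in N\cap M$ by \eqref{eq:Bruhat}. By (I), positivity means
$k_\alpha(m)\ge k_\alpha(1)$ for all $\alpha\in\Psi$. As $k_{-\alpha}=1-k_\alpha$,
this gives $I_{\ol U}\subseteq I^m_{\ol U}$.

Fix a \emph{strictly positive} element $a\in T\cap M^+$. This means that $a$ is
central in $M$, and that $a^kua^{-k}\to1$ and $a^{-k}\ol ua^k\to1$ as
$k\to\infty$, uniformly for $u\in U$ and $\ol u\in\ol U$ in compact sets. One
obtains $a$ by evaluating at a uniformizer a cocharacter of $T$ which is
orthogonal to the roots of $M$ and positive on $\Psi$. For each $m\in M$ we have
$a^km\in M^+$ for all large $k$.

\section{Double cosets and volumes}\label{sec:cosets}
\subsection{The integers \texorpdfstring{$\mu(w)$}{mu(w)}}
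Let $\vol$ be the Haar measure on $U$ with $\vol(I_U)=1$. The volume of a compact
union of cosets $I_Uu$ is the number of these cosets.

\begin{defn}
For $w\in W(1)$ put
$\mu(w)\coloneqq\vol(I_UI^w_U)=[I^w_U:I^w_U\cap I_U]$.
\end{defn}

This is a power of $p$, since $I^w$ is a pro-$p$ group. If $w\in W_M(1)$, then
$I^w_U=wI_Uw^{-1}$, so $\mu(w)=1$ exactly when $w$ is positive.

\begin{lem}\label{lem:volume}
Let $w\in W(1)$, and let $S\subseteq U$ be a compact set with $I_USI^w_U=S$. Then
$\mu(w)$ divides $\vol(S)$.
\end{lem}
\begin{proof}
Put $A=I_U$ and $B=I^w_U$. Let $U_1$ be the product of the $U_\alpha$ over the
$\alpha\in\Psi$ with $\alpha(wx-x)\le0$, and $U_2$ the product over the remaining
$\alpha\in\Psi$. By (R) these are closed subgroups, and multiplication
$U_1\times U_2\to U$ is a homeomorphism. With $A_i=A\cap U_i$ and $B_i=B\cap U_i$,
(I) gives
\[
A=A_1A_2,\qquad B=B_1B_2,\qquad B_1\subseteq A_1,\qquad A_2\subseteq B_2.
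\]
Hence $AB=A_1B=A_1B_2$.

The groups $U$, $U_1$, $U_2$ are nilpotent and hence unimodular. The pullback of
$\vol$ to $U_1\times U_2$ is invariant under left translation by $U_1$ and right
translation by $U_2$, so it is a product of Haar measures. Therefore every double
coset
\[
A_1\,u_1u_2\,B_2=(A_1u_1)(u_2B_2),\qquad\text{with $u_i\in U_i$,}
\]
has the same volume, namely $\vol(A_1B_2)=\mu(w)$. The set $S$ is a finite
disjoint union of such double cosets.
\end{proof}

\begin{rmk}
For $g=uw$ with $u\in U$ and $w\in N\cap M$, the index
$[I_U:I_U\cap g^{-1}I_Ug]$ equals $\vol(I_UuI^w_U)$. So the lemma contains the
inequality of indices \cite[Proposition~3.4]{Hey21}. We will also apply it to
elements $w$ outside of $M$.
\end{rmk}

\subsection{Bruhat and Iwasawa cells}
Consider the group $J\coloneqq UI_M$.

\begin{lem}\label{lem:diagonal}
For $w\in W(1)$ one has $U\cap IwIw^{-1}=I_UI^w_U$.
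\end{lem}
\begin{proof}
By (I) we have
$II^w=I_U\cdot I_MI_{\ol U}I^w_{\ol U}I^w_M\cdot I^w_U\subseteq I_U\ol PI^w_U$.
Now use $U\cap\ol P=\{1\}$.
\end{proof}

\begin{lem}\label{lem:triangular}
One has $G=\bigsqcup_{w\in W(1)}JwI$, and $IvI\subseteq\bigcup_{w\preceq v}JwI$
for all $v\in W(1)$.
\end{lem}
\begin{proof}
Let $g\in IvI$ and choose $k$ with $a^{-k}I_{\ol U}a^k\subseteq gIg^{-1}$. By
\eqref{eq:BN} we have $a^kg\in Ia^kwI$ for some $w\preceq v$. Then (I) gives
\[
w\in a^{-k}Ia^k\,gI\subseteq J\,(a^{-k}I_{\ol U}a^k)\,gI=JgI.
\]
This proves the inclusion, and the sets $JwI$ cover $G$ by \eqref{eq:Bruhat}.
Suppose that $w'\in uI_MwI$ with $u\in U$ and $w,w'\in W(1)$. For large $k$ we have
$a^kua^{-k}\in I$, whence $a^kw'\in Ia^kwI$. Thus $w'=w$ by \eqref{eq:Bruhat}.
\end{proof}

\section{Parabolic induction}\label{sec:parabolic}
\subsection{Reminder on Hecke algebras}
Let $\Gamma$ be a compact open subgroup of a topological group $X$. The Hecke
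algebra over $R$ consists of the compactly supported $\Gamma$-biinvariant functions
$X\to R$, with product
\begin{equation}\label{eq:convolution}
(ff')(g)=\sum_{y\in\Gamma\backslash X}f(gy^{-1})f'(y)
=\sum_{y\in X/\Gamma}f(y)f'(y^{-1}g).
\end{equation}
If functions are written as formal sums of right cosets, as in \cite{Hey21}, this
product becomes
$\sum_ic_i(\Gamma g_i)\cdot\sum_jc'_j(\Gamma g'_j)
=\sum_{i,j}c_ic'_j(\Gamma g_ig'_j)$.
The pairs $(I,G)$, $(I_P,P)$, $(I_M,M)$ give $\Hecke_R(G)$, $\Hecke_R(P)$,
$\Hecke_R(M)$. The characteristic functions of double cosets form bases, and are
denoted $T_g$, $T^P_g$, $T^M_m$, respectively.

The subalgebra $\Hecke_R(M^+)$ is spanned by the $T^M_m$ with $m\in M^+$, and
$\xi^+$ is the linear map $T^M_m\mapsto T_m$ on it. Since $a$ is central in $M$,
we have $T^M_{a^k}T^M_m=T^M_{a^km}$. Consequently:
\begin{enumerate}
\item[(L)] For $t\in\Hecke_R(M)$ and large $k$, the element $z=T^M_{a^k}$ is a
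central unit of $\Hecke_R(M)$ such that $z$ and $zt$ lie in $\Hecke_R(M^+)$.
\end{enumerate}

\subsection{The image of \texorpdfstring{$\Theta^P_M$}{Theta}}
Let $g\mapsto g_M$ be the projection $P\to M$. The map
$\Theta^P_M\colon\Hecke_R(P)\to\Hecke_R(M)$ is induced by
$(I_Pg)\mapsto(I_Mg_M)$, and the formula for the product shows that it is an
algebra morphism. The cosets lying over $I_Mm$ are the $I_Pum$ with
$u\in I_U\backslash U$. Therefore
\begin{equation}\label{eq:Theta}
\Theta^P_M(T^P_g)(m)=\vol(U\cap I_PgI_Pm^{-1}).
\end{equation}

\begin{prop}\label{prop:image}
For $w\in W_M(1)$ one has $\Theta^P_M(T^P_w)=\mu(w)T^M_w$, and these elements span
$\Image(\Theta^P_M)$. In particular, $\Hecke_R(M^+)\subseteq\Image(\Theta^P_M)$.
\end{prop}
\begin{proof}
The function $\Theta^P_M(T^P_w)$ is supported on $I_MwI_M$. Its value at $w$ is
$\mu(w)$, because
\[
I_UI^w_U\subseteq U\cap I_PwI_Pw^{-1}\subseteq U\cap IwIw^{-1}=I_UI^w_U
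\]
by Lemma~\ref{lem:diagonal}. For any $g\in P$, the coefficient of $T^M_w$ in
$\Theta^P_M(T^P_g)$ is a multiple of $\mu(w)$ by \eqref{eq:Theta} and
Lemma~\ref{lem:volume}.
\end{proof}

\subsection{A bimodule}
Let $\Fun_R$ be the $R$-module of all functions $J\backslash G/I\to R$. For
$\phi\in\Fun_R$, $t\in\Hecke_R(M)$, and $h\in\Hecke_R(G)$ define
\[
(t\phi)(g)\coloneqq\sum_{m\in M/I_M}t(m)\phi(m^{-1}g),\qquad
(\phi h)(g)\coloneqq\sum_{y\in I\backslash G}\phi(gy^{-1})h(y).
\]
The sums are finite, and they define elements of $\Fun_R$ since $M$ normalizes
$U$. By \eqref{eq:convolution} these are a left and a right action. They commute,
because left and right translations do.

Let $e_w$ be the characteristic function of $JwI$, and let $e\coloneqq e_1$ be that
of $UI$. By Lemma~\ref{lem:triangular} the $e_w$, for $w\in W(1)$, are linearly
independent. We compute both actions on $e$.

First, $T^M_we$ is the sum of the characteristic functions of the sets $mUI=UmI$,
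for $m\in I_MwI_M/I_M$. These sets are disjoint, as
$M\cap UI=M\cap UI_MI_{\ol U}=I_M$, and their union is $JwI$. Hence
\begin{equation}\label{eq:left}
T^M_we=e_w,\qquad\text{for $w\in W_M(1)$.}
\end{equation}
In particular, $t\mapsto te$ is injective.

Second, $e(gy^{-1})=1$ exactly when $y\in IUg$. Hence
$(eh)(g)=\sum_{u\in I_U\backslash U}h(ug)$, that is,
\begin{equation}\label{eq:right}
(eT_v)(g)=\vol(U\cap IvIg^{-1}),\qquad\text{for $v\in W(1)$.}
\end{equation}

\begin{prop}\label{prop:lattice}
Let $R$ be $p$-torsionfree.
\begin{enumerate}[label=(\alph*)]
\item The map $h\mapsto eh$ is an isomorphism of $\Hecke_R(G)$ onto
$\bigoplus_{w\in W(1)}R\,\mu(w)e_w$.
\item For $t\in\Hecke_R(M^+)$ one has $te=e\,\xi^+(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:right}, the function $eT_v$ vanishes on every cell $JwI$ that does not
meet $IvI$. As $IvI/I$ is finite, only finitely many cells remain, and they have
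$w\preceq v$ by Lemma~\ref{lem:triangular}. The value at $w$ is a multiple of
$\mu(w)$ by Lemma~\ref{lem:volume}, and the value at $v$ is $\mu(v)$ by
Lemma~\ref{lem:diagonal}. Thus
\[
eT_v=\mu(v)e_v+\sum_{\ell(w)<\ell(v)}c_{v,w}\,\mu(w)e_w,
\qquad\text{with $c_{v,w}\in\Z$ almost all zero.}
\]
The $\mu(w)e_w$ are linearly independent because $R$ is $p$-torsionfree. The
$eT_v$ arise from them by a unitriangular substitution, so induction on the length
proves (a).

If $v\in W_M(1)$ is positive, then (I) and \eqref{eq:positive} give
$IvI=I_UI_MvI\subseteq JvI$. Hence $eT_v=\mu(v)e_v=e_v=T^M_ve$, which proves (b).
\end{proof}

\subsection{The morphism \texorpdfstring{$\Xi^P_G$}{Xi}}
\begin{thm}\label{thm:Xi}
Let $R$ be $p$-torsionfree.
\begin{enumerate}[label=(\alph*)]
\item For each $t\in\Image(\Theta^P_M)$ there is a unique
$\wt\xi^+(t)\in\Hecke_R(G)$ with $te=e\,\wt\xi^+(t)$. The map $\wt\xi^+$ is an
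injective morphism of $R$-algebras extending $\xi^+$.
\item Let $\mathcal A\subseteq\Hecke_R(M)$ be a subalgebra containing
$\Hecke_R(M^+)$, and let $\xi'\colon\mathcal A\to\Hecke_R(G)$ be a morphism of
$R$-algebras extending $\xi^+$. Then $\mathcal A\subseteq\Image(\Theta^P_M)$ and
$\xi'=\wt\xi^+|_{\mathcal A}$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $t=\sum_wc_wT^M_w\in\Hecke_R(M)$, so that $te=\sum_wc_we_w$ by
\eqref{eq:left}. By Propositions~\ref{prop:image} and~\ref{prop:lattice},
\begin{equation}\label{eq:criterion}
t\in\Image(\Theta^P_M)\iff c_w\in R\,\mu(w)\text{ for all $w$}
\iff te\in e\Hecke_R(G).
\end{equation}

(a) By \eqref{eq:criterion} the element $\wt\xi^+(t)$ exists, and it is unique
since $h\mapsto eh$ is injective. The map $\wt\xi^+$ is linear and unital, and it
is multiplicative because
\[
tt'e=te\,\wt\xi^+(t')=e\,\wt\xi^+(t)\,\wt\xi^+(t').
\]
It is injective since $t\mapsto te$ is, and it extends $\xi^+$ by
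Proposition~\ref{prop:lattice}(b).

(b) Let $t\in\mathcal A$ and choose $z$ as in (L). Two applications of
Proposition~\ref{prop:lattice}(b) give
\[
z\,e\,\xi'(t)=e\,\xi^+(z)\,\xi'(t)=e\,\xi^+(zt)=z\,te.
\]
As $z$ is a unit of $\Hecke_R(M)$, we obtain $te=e\,\xi'(t)$. Hence
$t\in\Image(\Theta^P_M)$ by \eqref{eq:criterion}, and $\xi'(t)=\wt\xi^+(t)$.
\end{proof}

The case $R=\Z$ shows again, by base change, that $\xi^+$ is multiplicative over
every ring.

\begin{defn}
For any $R$ put
$\Xi^P_G\coloneqq\id_R\otimes(\wt\xi^+\circ\Theta^P_M)\colon
\Hecke_R(P)\to\Hecke_R(G)$, where $\wt\xi^+$ and $\Theta^P_M$ are taken over $\Z$.
\end{defn}

By Theorem~\ref{thm:Xi}(b), this is the morphism defined in \cite{Hey21}.

\begin{ex}
Let $P$ be the upper triangular subgroup of $\GL_2(\Q_p)$, and let
$v=\diag(p^{-1},1)$. For $1\le c\le p-1$ the elements
$w_c=\begin{psmallmatrix}0&-(pc)^{-1}\\c&0\end{psmallmatrix}$ have length zero.
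One finds $eT_v=p\,e_v+\sum_ce_{w_c}$ and $eT_{w_c}=e_{w_c}$. Since
$\Theta^P_M(T^P_v)=p\,T^M_v$, it follows that
$\Xi^P_G(T^P_v)=T_v-\sum_cT_{w_c}$.
\end{ex}

\subsection{Comparison of the two inductions}
\begin{thm}\label{thm:induction}
Let $R$ be arbitrary and let $\m$ be a right $\Hecke_R(M)$-module. The identity of
$\m\otimes_R\Hecke_R(G)$ induces an isomorphism of right $\Hecke_R(G)$-modules,
natural in $\m$,
\[
\m\otimes_{\Hecke_R(M^+)}\Hecke_R(G)\cong\m\otimes_{\Hecke_R(P)}\Hecke_R(G).
\]
\end{thm}
\begin{proof}
Both sides are quotients of $\m\otimes_R\Hecke_R(G)$, and we compare the defining
relations. For positive $w\in W_M(1)$ we have $\Theta^P_M(T^P_w)=T^M_w$ and
$\Xi^P_G(T^P_w)=\xi^+(T^M_w)$. So the relations of the left side hold on the right.

Conversely, let $f\in\Hecke_\Z(P)$; the images of such elements span
$\Hecke_R(P)$. Put $t=\Theta^P_M(f)$ and choose $z$ as in (L), over $\Z$.
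Theorem~\ref{thm:Xi}(a) gives $\xi^+(zt)=\xi^+(z)\,\Xi^P_G(f)$ over $\Z$, and hence
over $R$. For $y\in\m$ and $h\in\Hecke_R(G)$ we therefore have, on the left side,
\[
yt\otimes h=yz^{-1}\otimes\xi^+(zt)h=yz^{-1}\otimes\xi^+(z)\,\Xi^P_G(f)h
=y\otimes\Xi^P_G(f)h.
\]
So the relations of the right side hold on the left.
\end{proof}

\section{Transitivity}\label{sec:transitivity}
Following \cite[\S5]{Hey21}, let $\Hecke(M,G)$ be the image of $\Theta^P_M$ over
$\Z$, and put $\Hecke_R(M,G)\coloneqq R\otimes\Hecke(M,G)$. Both $\Theta^P_M$ and
$\Xi^P_G$ factor through the surjection $\Hecke_R(P)\to\Hecke_R(M,G)$. By
Theorem~\ref{thm:induction}, parabolic induction is therefore the functor
$-\otimes_{\Hecke_R(M,G)}\Hecke_R(G)$.

Over $\Z[p^{-1}]$ the map $\Theta^P_M$ is surjective, so Theorem~\ref{thm:Xi}
provides a morphism
$\xi_{G,M}\colon\Hecke_{\Z[p^{-1}]}(M)\to\Hecke_{\Z[p^{-1}]}(G)$.
Proposition~\ref{prop:lattice}(a) and \eqref{eq:criterion} show that
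$\Hecke(M,G)=\xi_{G,M}^{-1}(\Hecke_\Z(G))$. All of this applies with any standard
Levi subgroup containing $M$ in place of $G$.

Let $M\subseteq L\subseteq L'\subseteq G$ be standard Levi subgroups. An element of
$M$ which is positive for the pair $M\subseteq L'$ is also positive for the pairs
$M\subseteq L$ and $L\subseteq L'$. Hence Theorem~\ref{thm:Xi}(b) gives
$\xi_{L',M}=\xi_{L',L}\circ\xi_{L,M}$. This identity, together with its case
$L'=G$, yields
\begin{equation}\label{eq:preimage}
\Hecke(M,L')=\xi_{L,M}^{-1}\bigl(\Hecke(L,L')\bigr),\qquad
\Hecke(M,G)=\xi_{L,M}^{-1}\bigl(\Hecke(L,G)\bigr).
\end{equation}
Thus $\xi_{L,M}$ induces morphisms $\Hecke_R(M,L')\to\Hecke_R(L,L')$ and
$\Hecke_R(M,G)\to\Hecke_R(L,G)$. Taking $L=L'$ in \eqref{eq:preimage} shows
$\Hecke(M,G)\subseteq\Hecke(M,L')$, and in the same way
$\Hecke(L,G)\subseteq\Hecke(L,L')$.

\begin{prop}[{cf.\ \cite[Proposition~5.6]{Hey21}}]\label{prop:tensor}
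Multiplication induces an isomorphism of bimodules
\[
\Hecke_R(M,L')\otimes_{\Hecke_R(M,G)}\Hecke_R(L,G)\cong\Hecke_R(L,L').
\]
\end{prop}
\begin{proof}
Let $b$ be strictly positive for $L'\subseteq G$. As $b$ is central in $L'$, the
elements $T^M_b$, $T^L_b$, $T^{L'}_b$ are central units which correspond to each
other under the maps $\xi$. We denote each of them by $z$. By (L) we have
$\Hecke_\Z(L')=\Hecke(L',G)[z^{-1}]$. Taking preimages under $\xi_{L',M}$ and
$\xi_{L',L}$ gives
\[
\Hecke(M,L')=\Hecke(M,G)[z^{-1}],\qquad\Hecke(L,L')=\Hecke(L,G)[z^{-1}].
\]
Localization at a central element commutes with base change to $R$. So both sides
of the assertion are $\Hecke_R(L,G)[z^{-1}]$.
\end{proof}

Associativity of the tensor product turns this into \cite[Theorem~5.7]{Hey21}. We
spell out the case that gives Vign\'eras' transitivity theorem
\cite[Proposition~4.3]{Vig15}.

\begin{cor}
Parabolic induction from $M$ to $L$, followed by parabolic induction from $L$ to
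$G$, is naturally isomorphic to parabolic induction from $M$ to $G$.
\end{cor}
\begin{proof}
Proposition~\ref{prop:tensor} with $L'=L$ gives
$\Hecke_R(L)\cong\Hecke_R(M,L)\otimes_{\Hecke_R(M,G)}\Hecke_R(L,G)$. Since
$\xi_{G,M}=\xi_{G,L}\circ\xi_{L,M}$, it follows that
\[
\m\otimes_{\Hecke_R(M,L)}\Hecke_R(L)\otimes_{\Hecke_R(L,G)}\Hecke_R(G)
\cong\m\otimes_{\Hecke_R(M,G)}\Hecke_R(G).\qedhere
\]
\end{proof}

\end{document}
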